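\documentclass{article}
\usepackage{amssymb,amsmath,theorem}

\newcounter{punct}[section]
\renewcommand{\thepunct}{\thesection.\arabic{punct}}
\newcommand{\punct}[1]{\par\medskip\refstepcounter{punct}{\bf\thepunct. #1}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\sm{\smallskip}
\def\ov{\overline}
\def\wh{\widehat}
\def\la{\langle}
\def\ra{\rangle}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\tto{\rightrightarrows}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\GL{\mathrm{GL}}
\def\OO{\mathrm O}
\def\Sp{\mathrm{Sp}}
\def\Bd{\mathrm{Bd}}
\def\LGr{\mathrm{LGr}}
\def\bfG{\mathbf G}
\def\bfK{\mathbf K}
\def\cV{\mathcal V}
\def\cH{\mathcal H}
\def\frg{\mathfrak g}
\def\frh{\mathfrak h}
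\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{center}
\Large\bf
Double cosets of infinite-dimensional $p$-adic groups
and their characteristic functions: an elementary proof
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
Let $\bfG=\GL(\alpha+k\infty,\Q_p)$ and let $\bfK=\OO(\infty,\Z_p)$ sit in it diagonally.
By a theorem of Neretin, $\bfK\backslash\bfG/\bfK$ is a semigroup, it acts on the $\bfK$-fixed vectors of every
unitary representation of $\bfG$, and its product turns into the pointwise product of certain simplicial
maps of Bruhat--Tits buildings that respect distinguished boundaries.
We give a short self-contained proof. The action on fixed vectors comes from the convergence of
a decreasing sequence of orthogonal projections, with no admissibility or classification theorems.
The geometric properties come from one identity: characteristic functions commute with the
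duality of $\Z_p$-submodules.
}

\section{Products of double cosets in the $p$-adic setting}

\punct{Semigroups of double cosets.}
For a compact subgroup $K$ of a group $G$, two double cosets multiply to a probability
distribution on $K\backslash G/K$. Ismagilov \cite{Ism} and Olshanski \cite{Olsh-Howe}, \cite{Olsh-symm}
found that for many infinite-dimensional pairs one can attach a single double coset to the product,
and that the resulting semigroup acts on $K$-fixed vectors.
For real classical groups such semigroups are described by characteristic functions,
as in the theory of operator colligations, see \cite{Ner-book}, \cite{Ner-faa}.

\punct{Neretin's theorem.}
The paper \cite{Ner} carries this picture over to the pair $\bfG=\GL(\alpha+k\infty,\Q_p)$,
$\bfK=\OO(\infty,\Z_p)$. Let $\cV=\Q_p^{2\alpha}$ and $\cH=\Q_p^{2k}$ be the standard symplectic spaces.
The remaining notation is explained in Sections \ref{s:cosets}--\ref{s:char}.

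\begin{theorem}
\label{th:main}
{\rm a)} The set $\Gamma=\bfK\backslash\bfG/\bfK$ is a semigroup with respect to the product $\star$.

\sm

{\rm b)} For every unitary representation $\rho$ of $\bfG$, the compressions $\ov\rho(\frg)$
to the space of $\bfK$-fixed vectors form a representation of $\Gamma$.

\sm

{\rm c)} Every $\frg\in\Gamma$ determines a simplicial map
$$\chi_\frg:\Bd(\cH\Join\cH)\to\Bd(\cV\oplus\cV).$$
It sends pairs of self-dual submodules to self-dual submodules, and the distinguished boundary
into the distinguished boundary.

\sm

{\rm d)} The vertices of $\Bd(\cV\oplus\cV)$ form a semigroup under the product of relations,
and $\chi_{\frg\star\frh}=\chi_\frg\,\chi_\frh$ pointwise.
\end{theorem}

This is the result announced in the abstract of \cite{Ner}. There it is divided among
Theorems 2.1, 2.2, 4.4--4.6, 4.9a, 4.13, Proposition 4.12, and the preliminaries on the Nazarov category.

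\punct{Earlier proofs.}
In \cite{Ner}, part b) is deduced from the weak convergence of certain block permutations $\Theta_N$
to the projection onto fixed vectors. To obtain this convergence, one passes to admissible representations,
describes the corners of orthogonal matrices over $\Z_p$, and extends representations of $\bfK$
to a semigroup of infinite matrices. Later Neretin \cite{Ner-int} pointed out that this argument is incomplete,
because of the topology used, and supplied another one (written for $\GL$ and stated also for $\OO$).
It combines reduction modulo $p^n$, Tsankov's classification of unitary representations of oligomorphic
groups \cite{Tsa}, Lieberman's theorem \cite{Lieb}, and a normal form for double cosets.

Parts c) and d) are deduced in \cite{Ner} from Nazarov's theorem on products of self-dual modules \cite{Naz}
and from results of \cite{Ner-gauss}, Section 10.7, on almost self-dual modules.
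These results are needed in a somewhat greater generality than that of the references.

\punct{Purpose of the paper.}
We prove Theorem \ref{th:main}, for all $p$ including $p=2$, without any of these tools.

\sm

--- For b), we do not look for the limit of the operators $\rho(\Theta_N)$.
The vector that has to be controlled is fixed by $\OO(N,\Z_p)$, and the projections onto
$\OO(N,\Z_p)$-fixed vectors converge simply because they decrease. Continuity of $\rho$ is not needed.

\sm

--- For c), we let the arguments of $\chi_\frg$ be arbitrary submodules and prove that
$$\chi_\frg(Q,T)^\bot=\chi_\frg(Q^\bot,T^\bot).$$
The vertices, the simplices and the distinguished boundary of a building are all defined through duality, inclusion
and multiplication by $p$, so they are all preserved. The lemma behind this identity also gives
the semigroup in d). No canonical forms of modules appear.

\punct{Origins of the arguments.}
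All the constructions are those of \cite{Ner}.
The convergence of projections is a basic device of Olshanski's theory of spherical pairs \cite{Olsh-Howe},
and our use of it resembles Mautner's lemma. For the infinite symmetric group, products defined by
separating supports and a related identity for projections can be found in \cite{Dev}, Section 2,
which follows \cite{Olsh-symm}.
Lemma \ref{l:extension} is a form of Ingleton's Hahn--Banach theorem \cite{Ing}, and we reproduce
the nested-ball proof. For subspaces, Lemma \ref{l:duality} is linear symplectic reduction
(see \cite{Wei}); for self-dual modules it gives Nazarov's theorem.
The product formula is proved by the classical series connection of colligations, as in \cite{Ner} and
\cite{Ner-coll}. The latter paper also uses monotonicity and homogeneity of characteristic functions,
in a setting without a symplectic form. Our contribution is to show that these elementary
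ingredients suffice for the whole theorem.

\punct{Structure of the paper.}
Part a) is proved in Section \ref{s:cosets}. Section \ref{s:prelim} contains the linear algebra.
Parts c), d) are stated in detail in Section \ref{s:char} and proved in Section \ref{s:proofs},
together with three complements from \cite{Ner} that the main proof does not use.
Part b) is proved in Section \ref{s:mult}, which depends only on Section \ref{s:cosets}.

\section{Multiplication of double cosets}
\label{s:cosets}

\punct{Groups.}
Fix $\alpha\ge0$ and $k\ge1$. We consider matrices whose rows and columns are labelled by $\alpha$ distinguished
indices and by the pairs $(j,i)$ with $1\le j\le k$, $i\in\N$.
For a finite set $I\subset\N$, let $\bfG_I\simeq\GL(\alpha+k|I|,\Q_p)$ be the group of invertible matrices
that differ from $1$ only in the square block formed by the distinguished indices and the pairs with $i\in I$.
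Put $\bfG=\bigcup_I\bfG_I$. The smallest $I$ with $g\in\bfG_I$ is the {\it support} $\supp g$.

The group $\bfK=\OO(\infty,\Z_p)$ consists of the $\N\times\N$ matrices $r$ over $\Z_p$ such that $r^tr=1$
and $r-1$ has finitely many nonzero entries. We identify $r$ with
$\mathrm{diag}(1_\alpha,r,\dots,r)\in\bfG$ and put $\bfK_I=\bfK\cap\bfG_I$.
By a {\it permutation} we mean a finitely supported permutation of $\N$, regarded as an element of $\bfK$.
Two properties are evident:
\begin{gather}
s\,\bfG_I\,s^{-1}=\bfG_{sI}\quad\text{for every permutation $s$};
\label{eq:move}\\
\text{elements of $\bfK_I$ commute with elements of $\bfG_J$ if $I\cap J=\varnothing$}.
\label{eq:commute}
\end{gather}

\punct{The product.}
Say that a permutation $s$ {\it separates} a pair $g,h\in\bfG$ if $s(\supp h)$ is disjoint from $\supp g$.

\begin{theorem}
\label{th:semigroup}
Let $g\in\frg$, $h\in\frh$ be representatives of double cosets, and let $s$ separate $g,h$. Then
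$$\frg\star\frh:=\bfK\,gsh\,\bfK$$
depends only on $\frg$ and $\frh$. The operation $\star$ is associative.
\end{theorem}

Let $\Theta_N$ be the permutation that exchanges $i$ and $N+i$ for all $i\le N$.
It separates a given pair once $N$ is large. So the sequence $\bfK g\Theta_Nh\bfK$ stabilizes at
$\frg\star\frh$, which is the definition used in \cite{Ner}.
By (\ref{eq:move}), we can also choose representatives with disjoint supports, and then
$\frg\star\frh=\bfK gh\bfK$.

\sm

{\sc Proof.} Let $s$ and $t$ both separate $g,h$. There is a permutation $\sigma$ that fixes $\supp g$ pointwise
and satisfies $\sigma s=t$ on $\supp h$. Then $t=\sigma s\sigma'$, where $\sigma'$ fixes $\supp h$ pointwise.
By (\ref{eq:commute}), $gth=\sigma(gsh)\sigma'$. Hence the choice of $s$ does not matter.

Next, replace $g$, $h$ by $r_1gr$, $r'hr_2$, where $r_1,r,r',r_2\in\bfK$. Take $I$ containing the supports
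of all six elements, and $s$ with $sI\cap I=\varnothing$. It separates both pairs.
The elements $sr's^{-1}$ and $s^{-1}rs$ of $\bfK$ are supported outside $I$, so
$$
gr\cdot s\cdot r'h=(sr's^{-1})\cdot gsh\cdot(s^{-1}rs).
$$
Hence the choice of representatives does not matter.

Finally, represent three double cosets by $f$, $g$, $h$ with pairwise disjoint supports.
Both ways of multiplying them give $\bfK fgh\bfK$.
\hfill$\square$

\punct{Action on fixed vectors.}
Let $\rho$ be a homomorphism from $\bfG$ to the unitary group of a Hilbert space $H$.
Write $P$ for the orthogonal projection onto the subspace $H^\bfK$ of $\bfK$-fixed vectors.
We have $P\rho(r)=\rho(r)P=P$ for $r\in\bfK$, so the operator
$$\ov\rho(\frg):=P\rho(g)\big|_{H^\bfK},\qquad g\in\frg,$$
is well defined.

\begin{theorem}
\label{th:mult}
$\ov\rho(\frg)\,\ov\rho(\frh)=\ov\rho(\frg\star\frh)$ for all $\frg,\frh\in\Gamma$.
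\end{theorem}

The proof is in Section \ref{s:mult}.

\section{Preliminaries. Submodules, buildings, and relations}
\label{s:prelim}

\punct{Submodules.}
Let $V$ be a finite-dimensional space over $\Q_p$ with a symplectic form $B=B_V$.
A {\it submodule} is any $\Z_p$-submodule $R\subset V$. It is a subspace if and only if $pR=R$,
and it is a {\it lattice} if it is generated by a basis of $V$. Its {\it dual} is
$$R^\bot=\{v\in V:\ B(R,v)\subset\Z_p\}.$$
For a subspace this is the usual orthogonal complement. We need three classes of submodules:

\sm

--- $R$ is {\it self-dual} if $R^\bot=R$;

\sm

--- $R$ is a {\it Lagrangian subspace} if $R^\bot=R=pR$;

\sm

--- $R$ is {\it almost self-dual} if it contains a self-dual submodule and $pR\subset R^\bot$,
that is, $B(R,R)\subset p^{-1}\Z_p$.

\sm

In an orthogonal direct sum of spaces, the dual of $R_1\oplus R_2$ is $R_1^\bot\oplus R_2^\bot$.
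So each class is closed under direct sums. Changing the sign of a form affects none of these notions.

\punct{Buildings.}
We use the model of \cite{Ner}. The complex $\Bd(V)$ has the almost self-dual submodules as vertices
and their chains under inclusion as simplices. The lattices span the Bruhat--Tits building of $\Sp(V)$,
and the other vertices form its boundary. The set $\LGr(V)$ of Lagrangian subspaces is the
{\it distinguished boundary}. If $R\supset R'$ are vertices, then
$pR\subset R^\bot\subset (R')^\bot\subset R'$. As $\dim R/pR\le\dim V$, the complex is finite-dimensional.

The complex $\Bd(V\Join V)$ is the standard simplicial subdivision of $\Bd(V)\times\Bd(V)$.
Its vertices are pairs of almost self-dual submodules, its simplices are chains under componentwise inclusion,
and its distinguished boundary is $\LGr(V)\times\LGr(V)$.

In both complexes the edges are oriented by inclusion. Thus a map of vertices that preserves inclusions
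is a morphism of oriented graphs in the sense of \cite{Ner}, and it is simplicial.

\punct{Extension of functionals.}

\begin{lemma}
\label{l:extension}
Let $W$ be a finite-dimensional space over $\Q_p$, $U\subset W$ a subspace, and $A\subset W$ a submodule.
A linear functional $\ell$ on $U$ with $\ell(A\cap U)\subset\Z_p$ extends to a linear functional on $W$
with $\ell(A)\subset\Z_p$.
\end{lemma}

{\sc Proof.} Adding one dimension at a time, we may assume that $W=U\oplus\Q_pe$. We have to choose $c=\ell(e)$.
Each vector $u+te\in A$ with $t\ne0$ confines $c$ to the compact ball $\{c:\ \ell(u)+tc\in\Z_p\}$.
Let $u'+t'e$ be another such vector, with $\lambda=t'/t\in\Z_p$. Then $u'-\lambda u\in A\cap U$, and
$$\ell(u')+t'c=\ell(u'-\lambda u)+\lambda\bigl(\ell(u)+tc\bigr)$$
shows that the first ball lies in the second. So the balls are nested and have a common point.
\hfill$\square$

\punct{Relations and duality.}
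Let $X$, $Y$ be symplectic spaces, and give $X\oplus Y$ the form $B_X-B_Y$.
A {\it relation} $L:X\tto Y$ is a submodule of $X\oplus Y$. The image of a submodule $R\subset X$ is
$$LR=\{y\in Y:\ x\oplus y\in L\text{ for some }x\in R\}.$$

\begin{lemma}
\label{l:duality}
If $L$ is a Lagrangian subspace, then $(LR)^\bot=L(R^\bot)$ for every submodule $R\subset X$.
\end{lemma}

{\sc Proof.} Since $L=L^\bot$, a vector $x'\oplus y'$ lies in $L$ exactly when
\begin{equation}
B_X(x,x')=B_Y(y,y')\qquad\text{for all $x\oplus y\in L$}.
\label{eq:L}
\end{equation}
This gives $L(R^\bot)\subset(LR)^\bot$.

Conversely, let $y'\in(LR)^\bot$. The functional $x\oplus y\mapsto B_Y(y,y')$ on $L$ takes values in $\Z_p$
on $L\cap(R\oplus Y)$. By Lemma \ref{l:extension}, it extends to a functional on $X\oplus Y$ taking values in $\Z_p$
on $R\oplus Y$. The extension is bounded on the subspace $Y$, so it vanishes there.
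Hence it equals $B_X(x,x')$ for some $x'\in R^\bot$. Now (\ref{eq:L}) holds, so $x'\oplus y'\in L$.
\hfill$\square$

\begin{corollary}
\label{cor:classes}
If $L$ is a Lagrangian subspace, the map $R\mapsto LR$ preserves inclusions and each of the three classes:
self-dual submodules, Lagrangian subspaces, almost self-dual submodules.
\end{corollary}

{\sc Proof.} The map obviously preserves inclusions. It commutes with multiplication by $p$ because $L$ is a subspace,
and with duality by Lemma \ref{l:duality}. The three classes are defined in these terms.
\hfill$\square$

\punct{The Nazarov semigroup.}
\label{ss:nazarov}
Relations $R,S:V\tto V$ have the usual associative product
$$SR=\{u\oplus w:\ u\oplus v\in R,\ v\oplus w\in S\text{ for some }v\in V\}.$$
It equals $L(R\oplus S)$, where $L:(V\oplus V)\oplus(V\oplus V)\tto V\oplus V$ consists of the vectors
$$\bigl((u\oplus v)\oplus(v\oplus w)\bigr)\oplus(u\oplus w),\qquad u,v,w\in V.$$
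This subspace is isotropic and has half the dimension of the ambient space, so it is Lagrangian.
By Corollary \ref{cor:classes}, the self-dual relations form a semigroup, the {\it Nazarov semigroup}.
So do the almost self-dual relations, that is, the vertices of $\Bd(V\oplus V)$.

\section{Characteristic function}
\label{s:char}

\punct{Construction.}
Write $\cV=\Q_p^\alpha\oplus\Q_p^\alpha$ and $\cH=\Q_p^k\oplus\Q_p^k$, with the forms
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
For a submodule $Q\subset\cH$ and a finite set $I$, let $Q^I=Q\otimes_{\Z_p}\Z_p^I$
be the direct sum of copies of $Q$ indexed by $I$. The homomorphism
$$g\mapsto\wh g=\begin{pmatrix}g&0\\0&(g^t)^{-1}\end{pmatrix}$$
makes $\bfG_I$ act by symplectic operators on the orthogonal sum
$$\Q_p^{\alpha+k|I|}\oplus\Q_p^{\alpha+k|I|}\simeq\cV\oplus\cH^I.$$

\begin{definition}
Let $g\in\bfG_I$, and let $Q,T\subset\cH$ be arbitrary submodules.
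The relation $\chi_g(Q,T):\cV\tto\cV$ consists of the vectors $u\oplus v$ such that
\begin{equation}
\wh g\,(u\oplus x)=v\oplus y\qquad\text{for some $x\in Q^I$, $y\in T^I$}.
\label{eq:char}
\end{equation}
\end{definition}

\punct{Main properties.}

\begin{theorem}
\label{th:independence}
The relation $\chi_g(Q,T)$ does not depend on $I$, and it depends on $g$ only through its double coset $\frg$.
\end{theorem}

We therefore write $\chi_\frg$. This is the {\it characteristic function} of $\frg$.

\begin{theorem}
\label{th:geometry}
For all submodules $Q,T\subset\cH$,
\begin{equation}
\chi_\frg(Q,T)^\bot=\chi_\frg(Q^\bot,T^\bot).
\label{eq:duality}
\end{equation}
If $Q$ and $T$ are both self-dual, both Lagrangian subspaces, or both almost self-dual,
then $\chi_\frg(Q,T)$ belongs to the same class. The map $\chi_\frg$ preserves inclusions,
and so it defines a simplicial map $\Bd(\cH\Join\cH)\to\Bd(\cV\oplus\cV)$.
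\end{theorem}

\begin{theorem}
\label{th:product}
For all submodules $Q,T\subset\cH$,
$$\chi_{\frg\star\frh}(Q,T)=\chi_\frg(Q,T)\,\chi_\frh(Q,T).$$
\end{theorem}

Together with Subsection \ref{ss:nazarov}, these theorems give parts c) and d) of Theorem \ref{th:main}.

\punct{Complements.}
Let $O$ be the self-dual lattice generated by a symplectic basis.
Following \cite{Ner}, write $R_j\nearrow R$ if

\sm

(A) every compact subset of $R$ lies in $R_j$ for all large $j$;

\sm

(B) for every $n$, we have $R_j\subset R+p^nO$ for all large $j$.

\begin{proposition}
\label{pr:complements}
{\rm a)} Put $\Lambda=\chi_\frg(0,0)$. If $Q$, $T$ are lattices, then $\chi_\frg(Q,T)$ spans $\Lambda^\bot$,
and the largest subspace it contains is $\Lambda$.

\sm

{\rm b)} If $Q_j\nearrow Q$ and $T_j\nearrow T$, then $\chi_\frg(Q_j,T_j)\nearrow\chi_\frg(Q,T)$.

\sm

{\rm c)} The restriction of $\chi_\frg$ to $\LGr(\cH)\times\LGr(\cH)$ is a rational map.
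If the upper left $\alpha\times\alpha$ block of $g\in\frg$ is invertible, its generic value is the graph of
an element of $\Sp(\cV)$.
\end{proposition}

These statements correspond to Proposition 4.7b and Theorems 4.14, 4.9b,c of \cite{Ner}.

\section{Proofs}
\label{s:proofs}

\punct{Proof of Theorem \ref{th:independence}.}
If $I$ is enlarged, $\wh g$ acts as the identity on the new copies of $\cH$.
A solution of (\ref{eq:char}) for the larger set restricts to a solution for $I$,
and a solution for $I$ extends by zeros.

For $r\in\bfK_I$ we have $(r^t)^{-1}=r$, so $\wh r=1_\cV\oplus(1_\cH\otimes r)$.
Since $r$ and $r^{-1}$ have entries in $\Z_p$, this operator maps $Q^I$ and $T^I$ onto themselves.
Thus multiplying $g$ by $r$ on either side is just a change of the variable $x$ or $y$ in (\ref{eq:char}).
\hfill$\square$

\punct{Proof of Theorem \ref{th:geometry}.}
Regard the graph of $\wh g$ as the relation
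$$L=\bigl\{(x\oplus y)\oplus(u\oplus v):\ \wh g\,(u\oplus x)=v\oplus y\bigr\}$$
from $\cH^I\oplus\cH^I$ to $\cV\oplus\cV$. Give these two spaces the forms
$B(y,y')-B(x,x')$ and $B(u,u')-B(v,v')$ respectively. The forms agree on $L$, because $\wh g$ is symplectic.
A graph of an operator has half the dimension of the ambient space, so $L$ is Lagrangian. By definition,
$$\chi_\frg(Q,T)=L(Q^I\oplus T^I).$$
Now apply Lemma \ref{l:duality} and Corollary \ref{cor:classes}.
\hfill$\square$

\punct{Proof of Theorem \ref{th:product}.}
Choose representatives $g\in\bfG_I$, $h\in\bfG_J$ with $I\cap J=\varnothing$, so that $gh\in\frg\star\frh$.
On $\cV\oplus\cH^I\oplus\cH^J$, the operator $\wh h$ does not involve the second summand and $\wh g$
does not involve the third. Hence
$$\wh g\,\wh h\,(u\oplus x\oplus x')=w\oplus y\oplus y'$$
holds if and only if, for some $v\in\cV$,
$$\wh h\,(u\oplus x')=v\oplus y',\qquad \wh g\,(v\oplus x)=w\oplus y.$$
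Since $Q^{I\cup J}=Q^I\oplus Q^J$ and $T^{I\cup J}=T^I\oplus T^J$, this is the required equality.
\hfill$\square$

\punct{Proof of Proposition \ref{pr:complements}.}
First, $R^{\bot\bot}=R$ for every submodule $R$. Indeed, if $x\notin R$, then $R\cap\Q_px\subset p\Z_px$,
and Lemma \ref{l:extension} gives a functional with $\ell(x)=p^{-1}$ and $\ell(R)\subset\Z_p$.

\sm

a) The span of $\chi_\frg(Q,T)$ is
$\bigcup_n\chi_\frg(p^{-n}Q,p^{-n}T)=\chi_\frg(\cH,\cH)$, which is $\Lambda^\bot$ by (\ref{eq:duality}).
The same holds for the lattices $Q^\bot$, $T^\bot$. So a line lies in
$\chi_\frg(Q,T)=\chi_\frg(Q^\bot,T^\bot)^\bot$ exactly when it is orthogonal to $\Lambda^\bot$.

\sm

b) The modules $R\cap p^{-n}O$ are finitely generated, hence compact, and every compact subset of $R$
lies in one of them. So (A) says that each vector of $R$ belongs to $R_j$ for all large $j$.
In this form (A) passes from the arguments of $\chi_\frg$ to its values,
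because (\ref{eq:char}) involves only finitely many vectors of $Q$ and $T$.
Further, $R_j\subset R+p^nO$ is equivalent to $R_j^\bot\supset R^\bot\cap p^{-n}O$.
Thus (B) is condition (A) for the duals, and it passes to the values by (\ref{eq:duality}).

\sm

c) Here we follow the elimination in \cite{Ner}. Write
$g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $a$ of size $\alpha$,
and mark the two halves of a vector of $\cV$ or $\cH^I$ by $\pm$.
Generic $Q$, $T$ are given by $x^-=\kappa x^+$, $y^-=\tau y^+$, where $\kappa$, $\tau$ are symmetric
$k\times k$ matrices acting on each copy of $\Q_p^k$. Then (\ref{eq:char}) reads
\begin{gather*}
v^+=au^++bx^+,\qquad y^+=cu^++dx^+,\qquad u^-=a^tv^-+c^t\tau y^+,\\
(\kappa-d^t\tau d)\,x^+=b^tv^-+d^t\tau c\,u^+.
\end{gather*}
The matrix $\kappa-d^t\tau d$ is invertible at $(\kappa,\tau)=(1,0)$, hence generically.
So $(v^+,u^-)$ is a linear function of $(u^+,v^-)$ with coefficients rational in $\kappa$, $\tau$.
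At $(1,0)$ we have $u^-=a^tv^-$. If $a$ is invertible, we can therefore generically solve for $v^-$,
and $v$ becomes a linear function of $u$. Its graph is Lagrangian, so it is symplectic.
\hfill$\square$

\section{Multiplicativity theorem}
\label{s:mult}

\punct{Proof of Theorem \ref{th:mult}.}
Let $P_N$ be the orthogonal projection onto the vectors fixed by $\bfK_{\{1,\dots,N\}}$.
The ranges of these projections decrease, and their intersection is $H^\bfK$. Hence
\begin{equation}
\|P_N\eta-P\eta\|\to0\qquad\text{for every $\eta\in H$}.
\label{eq:projections}
\end{equation}

Fix $g\in\frg$, $h\in\frh$ and $v,w\in H^\bfK$, and put $\xi=\rho(h)v$, $\eta=\rho(g^{-1})w$.
Let $N$ be so large that the supports of $g$ and $h$ lie in $\{1,\dots,N\}$.
Then $\Theta_Nh\Theta_N^{-1}$ is supported outside this set, so it commutes with $\bfK_{\{1,\dots,N\}}$.
Therefore this group fixes the vector
$$\rho(\Theta_N)\xi=\rho(\Theta_Nh\Theta_N^{-1})v.$$
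Using this in the first line below, and the $\bfK$-invariance of $P\eta$ in the second, we get
\begin{align*}
\la\ov\rho(\frg\star\frh)v,w\ra&=\la\rho(\Theta_N)\xi,\eta\ra=\la\rho(\Theta_N)\xi,P_N\eta\ra,\\
\la\ov\rho(\frg)\ov\rho(\frh)v,w\ra&=\la\xi,P\eta\ra=\la\rho(\Theta_N)\xi,P\eta\ra.
\end{align*}
The left-hand sides do not depend on $N$, and they differ by at most $\|\xi\|\cdot\|P_N\eta-P\eta\|$.
By (\ref{eq:projections}), they are equal.
\hfill$\square$

\sm

This completes the proof of Theorem \ref{th:main}.

\sm

{\sc Remark.} The weak limit on which the earlier proofs rest follows in the same way.
Suppose that $\xi$ is fixed by all elements of $\bfK$ supported outside $\{1,\dots,m\}$.
For $N\ge m$ the vector $\rho(\Theta_N)\xi$ is fixed by $\bfK_{\{1,\dots,N\}}$, so the estimate above gives
$\rho(\Theta_N)\xi\to P\xi$ weakly. A representation is called admissible when such vectors $\xi$ are dense.
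In that case $\rho(\Theta_N)\to P$ weakly.
\hfill$\boxtimes$

\end{document}
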